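\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Es}{\mathcal{E}^{*}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\bip}{bip}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The facet criterion for the X-ray polytope]{A short proof of the facet
criterion for the X-ray polytope of doubly stochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
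Chaudhary and Khandelwal characterized the min-plus inequalities that define
facets of the polytope of anti-diagonal sums of doubly stochastic matrices. We
prove their criterion in two short steps. A rank count on symmetric matrices
gives the dimension of every nonempty face defined by such an inequality, and a
sign argument shows that the count can produce a facet in only one way. The
dimension of the polytope, the obstruction from an empty anti-diagonal and the
sufficiency of total support for rays all follow at once. Beyond linear algebra,
the proof uses only Birkhoff's theorem. Adding Hall's theorem, we also recover
their description of all potentials that define a given facet.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Take a $5\times5$ doubly stochastic matrix $M$, indexed from $0$, and look at its
top-left corner. Two bounds are easy to see:
\begin{equation}\label{eq:two}
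M_{01}+M_{10}\le2,\qquad 2M_{00}+M_{01}+M_{10}\le2 .
\end{equation}
Both are attained, and both involve only sums along anti-diagonals. In the
seven-dimensional polytope formed by these sums, the second bound defines a
facet, while the first defines a face of dimension three. How can such dimensions
be read from the inequality? We answer this with a single count, and we use the
count to decide which inequalities give facets.

The \emph{X-ray} of a $k\times k$ matrix $M$ has entries
$x(t)=\sum_{i+j=t}M_{ij}$ for $0\le t\le2k-2$. The X-rays of doubly stochastic
matrices form a polytope $\Ph(k)$. Each \emph{potential}
$u:\{0,\dots,k-1\}\to\R$ gives a valid inequality
\[
I(u):\qquad\sum_tv(t)\,x(t)\ \le\ 2\sum_iu(i),
\qquad\text{where}\quad v(t)=\min_{i+j=t}\bigl(u(i)+u(j)\bigr).
\]
The bounds \eqref{eq:two} come from $u=(0,1,0,0,0)$ and $u=(1,0,0,0,0)$.

The polytope is the convex hull of the X-rays of permutations, which are studied
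in discrete tomography \cite{BMPS,BF}. Li, Liu and Yao
\cite[Proposition~3.4]{LLY} proved that all its facets are found among the
inequalities $x(t)\ge0$ and the inequalities $I(u)$ for the rays $u$ of a
tropical fan, and they observed that some rays are redundant. Chaudhary and
Khandelwal \cite[Theorem~3.3]{CK} then found a necessary and sufficient condition
for $I(u)$ to define a facet. This criterion underlies their infinite families of
facets, and it is the theorem we reprove.

\subsection{Probabilistic motivation}
After division by $k$, the points of $\Ph(k)$ are the possible laws of a sum of
two arbitrarily dependent variables, each uniform on $\{0,\dots,k-1\}$. The
criterion therefore says which constraints $I(u)$ on such a law cannot be
omitted. Their reading as tail bounds is developed in \cite{CKsums} and is not
needed here.

\subsection{Main results}
A permutation $\sigma$ is \emph{tight} if $u(i)+u(\sigma(i))=v(i+\sigma(i))$ for
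all $i$. The pairs used by tight permutations form the \emph{allowed graph}. Let
$e(u)$ count the anti-diagonals that this graph misses, and let $\bip(u)$ count
its bipartite components. Let $Z^*(u)$ consist of the potentials $z$ for which
$z(i)+z(j)$ is a function of $i+j$ on the allowed pairs, and put
$d(u)=\dim Z^*(u)-\bip(u)$. For $u$ with a tight permutation we prove the
following.
\begin{itemize}[leftmargin=*]
\item \emph{The dimension of a face} (Proposition~\ref{prop:dim}). The face
defined by $I(u)$ has dimension $2k-1-e(u)-d(u)$. The case $e(u)=0$ is in
\cite[Theorem~3.3]{CK}.
\item \emph{The facet criterion} (Theorem~\ref{thm:facet},
Corollaries~\ref{cor:empty} and~\ref{cor:ray}). This face is a facet exactly when
$e(u)=0$ and $d(u)=3$; in particular it is one for every ray with total support.
We obtain \cite[Theorems~3.1, 3.3 and~3.5]{CK} in full.
\item \emph{The fiber of a facet} (Theorem~\ref{thm:fiber}). Suitably normalized,
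the potentials defining the same facet as $u$ fill a polytope of dimension
$\bip(u)$, with the rays as its vertices. This is \cite[Theorem~3.9]{CK}. It is
an application, and the proof of the criterion does not use it.
\end{itemize}

\subsection{Methods}
The proof in \cite{CK} starts from the faces of the Birkhoff polytope \cite{BG}
and expresses the face dimension through an auxiliary space built from separate
row and column potentials (Lemma~2.7 there). That space is converted to $Z^*(u)$
once to find $\dim\Ph(k)$ (Lemma~2.10 and Corollary~2.11), and to a quotient of
$Z^*(u)$ for the criterion. The conversion assumes $e(u)=0$. The necessity of
this assumption is a separate theorem, proved in a supplement by comparing $I(u)$
with the coordinate facets (Theorem~3.1). Rays need a further result on bipartite
components (Proposition~3.4).

We work with symmetric matrices from the start. There is then one set of line
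sums, and $Z^*(u)$ appears directly in the linear relations between line sums and
anti-diagonal sums. A missed anti-diagonal is just one more relation, so the
count needs no assumption on $e(u)$, and being a facet becomes the equation
$e(u)+d(u)=3$. To solve it we note that a nonzero potential which changes sign
along a tight permutation leaves at least $k/2$ anti-diagonals unused. The
auxiliary space, its two conversions, the comparison with coordinate facets and
the separate result on rays all drop out.

Several ingredients are borrowed. The definitions, the averaging of tight
permutations and the normalization by affine functions are as in \cite{CK}.
Symmetrization is used on the dual side in \cite{LLY,CK}. Finding the dimension
of a projection as a difference of ranks is standard \cite{BO}, and the term
counting bipartite components is familiar from fractional matching polytopes
\cite[Corollary~19]{Behrend}. We prove what we need of all these.

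\subsection{Notation}
Indices $i,j$ run over $\{0,\dots,k-1\}$ and $t$ over $\{0,\dots,2k-2\}$. We take
$k\ge2$; for $k=1$ the polytope is a point and the criterion is trivial.
Table~\ref{tab:notation} collects the symbols, which mostly follow \cite{CK}.

\begin{table}[ht]
\centering\small
\caption{Symbols.}\label{tab:notation}
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$RM$, $AM$ & row sums and anti-diagonal sums of a matrix $M$\\
$\one$, $\iota$ & the potentials $i\mapsto1$ and $i\mapsto i$, which span the affine ones\\
$\cF(u)$ & points of $\Ph(k)$ with equality in $I(u)$\\
$\cE(u)$, $\Es(u)$ & tight graph and allowed graph\\
$Z^*(u)$, $Y^*(u)$ & the spaces \eqref{eq:ZY} for the allowed graph\\
$e(u)$, $d(u)$ & number of empty anti-diagonals; dimension of $Z^*(u)/Y^*(u)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec:prelim} gives the definitions and the passage to symmetric
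matrices. The criterion is proved in Section~\ref{sec:criterion} and applied to
fibers in Section~\ref{sec:fiber}. Section~\ref{sec:open} closes with two
questions.

\section{Potentials and symmetric matrices}\label{sec:prelim}

\subsection{Tight and allowed graphs}
A pair $(i,j)$ is \emph{tight} if $u(i)+u(j)=v(i+j)$, and \emph{allowed} if
$j=\sigma(i)$ for a tight permutation $\sigma$. The tight pairs form the graph
$\cE(u)$ on $\{0,\dots,k-1\}$, possibly with loops, and the allowed pairs form
its subgraph $\Es(u)$. Both are symmetric, the second because inversion preserves
tight permutations. Neither changes when we add an affine function to $u$ or
multiply $u$ by a positive number. Call an anti-diagonal \emph{empty} if it
contains no allowed pair. We say that $u$ has \emph{total support} if
$\Es(u)=\cE(u)$. In that case a tight permutation exists and $e(u)=0$, because
each minimum $v(t)$ is attained at a tight pair.

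To a graph $G$ on $\{0,\dots,k-1\}$ attach the spaces
\begin{equation}\label{eq:ZY}
\begin{aligned}
Z(G)&=\{z\in\R^k:\ z(i)+z(j)\text{ is a function of }i+j\text{ for }(i,j)\in G\},\\
Y(G)&=\{y\in\R^k:\ y(i)+y(j)=0\text{ for }(i,j)\in G\}\ \subseteq\ Z(G).
\end{aligned}
\end{equation}
An element of $Y(G)$ alternates in sign along walks. It therefore has one free
value on each bipartite component and vanishes on each component with an odd
cycle or a loop. So $\dim Y(G)$ is the number of bipartite components of $G$.

Write $Z^*(u)=Z(\Es(u))$, $Y^*(u)=Y(\Es(u))$ and $Z(u)=Z(\cE(u))$. Then
\[
d(u)=\dim\bigl(Z^*(u)/Y^*(u)\bigr),\qquad \one,\iota,u\in Z(u)\subseteq Z^*(u).
\]
A \emph{ray} is a non-affine $u$ for which $\one,\iota,u$ span $Z(u)$.

\subsection{One identity}
For a symmetric matrix $M$ and any $z\in\R^k$, $c\in\R^{2k-1}$,
\begin{equation}\label{eq:id}
2\langle z,RM\rangle-\langle c,AM\rangle
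=\sum_{i,j}\bigl(z(i)+z(j)-c(i+j)\bigr)M_{ij}.
\end{equation}
We also use Birkhoff's theorem \cite{Birkhoff}: every doubly stochastic matrix is
a convex combination of permutation matrices.

\begin{lemma}[The face of $I(u)$]\label{lem:face}
The inequality $I(u)$ holds on $\Ph(k)$. Its face $\cF(u)$ consists of the X-rays
of the symmetric doubly stochastic matrices supported on $\Es(u)$.
\end{lemma}

\begin{proof}
Since $M$ and $(M+M^{\top})/2$ have the same X-ray, every point of $\Ph(k)$ is
$AM$ for a symmetric doubly stochastic $M$. By \eqref{eq:id} with $(z,c)=(u,v)$,
this point satisfies $I(u)$, with equality iff $M$ is supported on $\cE(u)$. By
Birkhoff's theorem such an $M$ is a convex combination of tight permutation
matrices, so it is supported on $\Es(u)$.
\end{proof}

\section{The dimension of a face and the facet criterion}\label{sec:criterion}

\begin{proposition}[Dimension count]\label{prop:dim}
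If $u$ has a tight permutation, then
\[
\dim\cF(u)=2k-1-e(u)-d(u).
\]
An affine $u$ has $e(u)=0$ and $d(u)=2$, and $\dim\Ph(k)=2k-3$.
\end{proposition}

\begin{proof}
Restrict $R$ and $A$ to the space of symmetric matrices supported on $\Es(u)$. By
Lemma~\ref{lem:face}, $\cF(u)$ is the image of $\{M\ge0:RM=\one\}$ under $A$. The
average of all tight permutation matrices belongs to this set and is positive on
$\Es(u)$, so within the set it can be moved in every direction of $\ker R$. Hence
\[
\dim\cF(u)=\dim A(\ker R)=\rank(R,A)-\rank R .
\]
By \eqref{eq:id}, the linear relations among the $3k-1$ coordinates of $(R,A)$
correspond to the pairs $(z,c)$ with $z(i)+z(j)=c(i+j)$ on $\Es(u)$. Here $z$ is
any element of $Z^*(u)$, and it determines $c$ except on the $e(u)$ empty
anti-diagonals, where $c$ is free. The relations among the $k$ coordinates of $R$
alone are those with $c=0$, that is, with $z\in Y^*(u)$. Therefore
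\[
\dim\cF(u)=\bigl(3k-1-\dim Z^*(u)-e(u)\bigr)-\bigl(k-\dim Y^*(u)\bigr)
=2k-1-e(u)-d(u).
\]

If $u$ is affine, all pairs are allowed, so $\cF(u)=\Ph(k)$, $e(u)=0$ and
$Y^*(u)=0$. The equations $z(i-1)+z(i+1)=2z(i)$ give
$Z^*(u)=\spn\{\one,\iota\}$, so $d(u)=2$.
\end{proof}

\begin{lemma}[Sign reversal]\label{lem:sign}
Let $u$ be non-affine, with a tight permutation $\sigma$ and with
$e(u)+d(u)\le3$. Then $\one,\iota,u$ are linearly independent modulo $Y^*(u)$.
Consequently $d(u)=3$ and $e(u)=0$.
\end{lemma}

\begin{proof}
A non-affine potential needs $k\ge3$. As $e(u)\le3$, at least two anti-diagonals
$t$ are nonempty. If $\alpha+\beta\iota\in Y^*(u)$, then $2\alpha+\beta t=0$ for
both, so $\alpha=\beta=0$. Thus $\one,\iota$ are independent modulo $Y^*(u)$,
which gives $d(u)\ge2$ and $e(u)\le1$.

Suppose that $u$ is congruent to an affine function modulo $Y^*(u)$. Subtracting
that function, we may assume $0\ne u\in Y^*(u)$. Then $v$ vanishes on every
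nonempty anti-diagonal, and $u\circ\sigma=-u$. So $u$ has as many negative
entries as positive ones: some $i$ has $u(i)<0$, and at least $k/2$ indices $j$
have $u(j)\le0$. For each such $j$,
\[
v(i+j)\le u(i)+u(j)<0,
\]
so the anti-diagonal $i+j$ is empty. Hence $e(u)\ge k/2>1$, a contradiction.
\end{proof}

\begin{theorem}[Facet criterion {\cite[Theorem~3.3]{CK}}]\label{thm:facet}
Suppose that $u$ has a tight permutation. The face $\cF(u)$ is a facet of
$\Ph(k)$ exactly when
\begin{enumerate}[label=(\roman*)]
\item no anti-diagonal is empty, and
\item $\dim Z^*(u)-\bip(u)=3$.
\end{enumerate}
Whenever (i) holds, $\dim\cF(u)=2k-1-\dim Z^*(u)+\bip(u)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:dim} gives the last formula and shows that $\cF(u)$ is a
facet iff $e(u)+d(u)=3$. Conditions (i) and (ii) imply this equation. Conversely,
the equation fails for affine $u$, and for non-affine $u$ it implies (i) and (ii)
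by Lemma~\ref{lem:sign}.
\end{proof}

\begin{corollary}[Empty anti-diagonals {\cite[Theorem~3.1]{CK}}]\label{cor:empty}
Let $u$ be any potential for which $\cF(u)$ is a facet. Then no anti-diagonal is
empty, and $\cF(u)$ lies in no hyperplane $x(t)=0$.
\end{corollary}

\begin{proof}
A facet is nonempty, so a tight permutation exists by Lemma~\ref{lem:face}. By
Theorem~\ref{thm:facet}, each anti-diagonal $t$ is used by a tight permutation,
whose X-ray lies in $\cF(u)$ and has $x(t)>0$.
\end{proof}

\begin{corollary}[Rays {\cite[Theorem~3.5]{CK}}]\label{cor:ray}
If $u$ is a ray with total support, then $\cF(u)$ is a facet.
\end{corollary}

\begin{proof}
Here $e(u)=0$ and $d(u)\le\dim Z^*(u)=\dim Z(u)=3$. Lemma~\ref{lem:sign} gives
$d(u)=3$.
\end{proof}

\begin{example}\label{ex:two}
We return to \eqref{eq:two}. For $u=(0,1,0,0,0)$ the tight permutations are those
that exchange $0$ and $1$. The empty anti-diagonals are $0,2,3$, the edge
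$\{0,1\}$ is the only bipartite component, and $Z^*(u)$ consists of the $z$ that
are affine on $\{2,3,4\}$. So $e(u)=3$, $d(u)=4-1$ and $\dim\cF(u)=3$. In
particular (ii) does not imply (i). For $u=(1,0,0,0,0)$ the allowed pairs are
$(0,0)$, $(0,1)$, $(1,0)$ and all pairs in $\{1,2,3,4\}^2$. Now $e(u)=0$,
$d(u)=3-0$ and $\dim\cF(u)=6$.
\end{example}

\section{The fiber of a facet}\label{sec:fiber}

We need a perturbation of $u$ that keeps the allowed pairs tight and loosens the
other tight pairs. In \cite[Theorem~3.2]{CK} it is built from an ordering of the
strong components of a switching digraph. We write it as a sum over the sets that
give equality in Hall's condition. Such sets are classical \cite{DM}, and the
individual summands appear, for step potentials, in
\cite[Proposition~6.13]{CK}. Hall's theorem \cite{Hall} says that a bipartite
graph with equally many rows and columns has a perfect matching iff every set $S$
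of rows has at least $|S|$ neighbors.

\begin{lemma}[Loosening]\label{lem:hall}
If $u$ has a tight permutation, some $y\in Y^*(u)$ has $y(i)+y(j)>0$ for all
$(i,j)\in\cE(u)\setminus\Es(u)$.
\end{lemma}

\begin{proof}
Let $N(S)$ be the set of neighbors of $S$ in $\cE(u)$, so $|N(S)|\ge|S|$. Put
\[
y=\sum_{S:\ |N(S)|=|S|}\bigl(\one_{N(S)}-\one_S\bigr).
\]
For a tight pair $(i,j)$, the set $S$ contributes to $y(i)+y(j)$ the two
nonnegative terms $\one_{N(S)}(j)-\one_S(i)$ and $\one_{N(S)}(i)-\one_S(j)$.
Along a tight permutation the numbers $y(i)+y(j)$ add up to $2\sum_iy(i)=0$, so
they all vanish and $y\in Y^*(u)$. If $(i,j)$ is tight but not allowed, deleting
row $i$ and column $j$ leaves no perfect matching of tight pairs. Hall's theorem
gives $S\not\ni i$ with $|N(S)\setminus\{j\}|<|S|$. Then $|N(S)|=|S|$ and
$j\in N(S)$, so $S$ contributes at least $1$.
\end{proof}

Write $v_w(t)=\min_{i+j=t}(w(i)+w(j))$, so that $v=v_u$. Rays are counted up to
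adding affine functions and multiplying by positive numbers.

\begin{theorem}[Fibers {\cite[Theorem~3.9]{CK}}]\label{thm:fiber}
Let $F=\cF(u)$ be a facet, let $b=\bip(u)$, and put
\[
D=\Bigl\{w\in\R^k:\ \textstyle\sum_iw(i)=\sum_iu(i),\ \
w(i)+w(j)\ge v(i+j)\text{ for all }i,j\Bigr\}.
\]
\begin{enumerate}[label=(\alph*)]
\item $D$ is a $b$-dimensional polytope whose affine hull is $u+Y^*(u)$. For
$w\in D$ we have $v_w=v$, $I(w)=I(u)$ and $\Es(w)=\Es(u)$.
\item The relative interior of $D$ consists of its points with total support. If
$w\in D$ and $\cE(w)$ has $p$ bipartite components, then the smallest face of $D$
through $w$ has dimension $p$, and $\dim Z(w)=p+3$.
\item The potentials $u'$ with $\cF(u')=F$ are those of the form
$\alpha+\beta\iota+\gamma w$ with $\gamma>0$ and $w\in D$. The point $w$ is
determined by $u'$, and it is a vertex iff $u'$ is a ray.
\item For $b=0$, a single ray defines $F$, and it has total support. For $b\ge1$,
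at least $b+1$ rays define $F$, and none has total support.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:facet} and Lemma~\ref{lem:sign}, no anti-diagonal is empty
and
\begin{equation}\label{eq:split}
Z^*(u)=\R\one\oplus\R\iota\oplus\R u\oplus Y^*(u).
\end{equation}
Summing along a tight permutation shows that each element of $Y^*(u)$ has
coordinate sum zero. Also, a permutation is tight for a potential iff its X-ray
lies on the face of that potential, so potentials with the same face have the
same allowed graph.

(a) Let $w\in D$. Along a tight permutation of $u$ the slacks
$w(i)+w(j)-v(i+j)\ge0$ add up to zero. So they vanish on $\Es(u)$, and
$w\in u+Y^*(u)$. Since no anti-diagonal is empty, $v_w=v$; hence $I(w)=I(u)$ and
$\Es(w)=\Es(u)$. Thus $D$ is cut out of $u+Y^*(u)$ by the inequalities for the
pairs outside $\Es(u)$. All of these are strict at $u+\varepsilon y$, for $y$
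from Lemma~\ref{lem:hall} and small $\varepsilon>0$, which gives the affine hull.
Finally, $D$ is bounded because $2w(i)\ge v(2i)$ and $\sum_iw(i)$ is fixed.

(b) By the proof of (a), $w$ is relatively interior iff the inequalities for all
pairs outside $\Es(u)=\Es(w)$ are strict, that is, iff $\cE(w)=\Es(w)$. The
inequalities active at $w$ are those indexed by $\cE(w)$, so the smallest face
through $w$ has direction space $Y(\cE(w))$, of dimension $p$. In
\eqref{eq:split} we may replace the summand $\R u$ by $\R w$. Since
$\one,\iota,w\in Z(w)\subseteq Z^*(u)$, this gives
$\dim Z(w)=3+\dim\bigl(Z(w)\cap Y^*(u)\bigr)$. The intersection is $Y(\cE(w))$,
because every anti-diagonal contains an allowed pair.

(c) Potentials of the stated form have allowed graph $\Es(u)$ by (a), so they
define $F$ by Lemma~\ref{lem:face}. Conversely, let $\cF(u')=F$. Then
$u'\in Z^*(u')=Z^*(u)$, so $u'=\alpha+\beta\iota+\gamma u+y$ with unique
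$\alpha,\beta,\gamma$ and $y\in Y^*(u)$. The potential $u''=\gamma u+y$ has the
same allowed graph and face as $u'$. Evaluating it at allowed pairs gives
$v_{u''}=\gamma v$, so the slack of $I(u'')$ is $\gamma$ times that of $I(u)$.
Both slacks are positive on $\Ph(k)\setminus F$, so $\gamma>0$. Then
$w=u''/\gamma$ has $v_w=v$ and the same sum as $u$, so $w\in D$. It is unique by
\eqref{eq:split} and $D\subseteq u+Y^*(u)$. Lastly, $Z(u')=Z(w)$, which by (b)
has dimension $3$ iff $w$ is a vertex.

(d) If $b=0$, then $D$ is one point, which is both a vertex and relatively
interior. If $b\ge1$, then $D$ has at least $b+1$ vertices, none relatively
interior. Apply (b) and (c).
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}[leftmargin=*]
\item \emph{Faces of higher codimension.} Which pairs $(e(u),d(u))$ occur for a
given $k$? By Section~\ref{sec:criterion}, the only possibilities with sum at
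most three are $(0,2)$ and $(0,3)$.
\item \emph{The first nontrivial fiber.} Chaudhary and Khandelwal ask for the
least $k$ at which a ray without total support defines a facet, or equivalently
at which some fiber has positive dimension. They place it between $13$ and $19$
\cite[Remark~3.10]{CK}, and our argument does not narrow that range.
\end{enumerate}

\end{document}
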